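\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf On the Kolmogorov Distance to the Marchenko--Pastur Law: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bX$ be an $n\times p$ matrix of independent centered random variables with
unit variance and uniformly bounded fourth moments, and let
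$\mathbf W=\frac1p\bX\bX^*$. We show that, with probability at least $1-e^{-t}$, the
empirical spectral distribution of $\mathbf W$ is within Kolmogorov distance
$C(\log n+t)/n$ of the Marchenko--Pastur law. This contains the theorem of G\"otze
and Tikhomirov, which assumes sub-exponential tails and has a higher power of the
logarithm. The proof adds the columns of $\bX$ one at a time while the spectral
parameter moves along a straight line. It needs only the mean and the variance of a
quadratic form, and it does not distinguish between the bulk, the soft edges and the
hard edge.
\end{abstract}

\section{Introduction}

Let $2\le n\le p$ and $y=\frac np$. Let $\bX=(X_{jk})$ be an $n\times p$ matrix of
independent real or complex random variables with
\begin{equation}\label{moments}
 \E X_{jk}=0,\qquad \E|X_{jk}|^2=1 .
\end{equation}
Write $\mathcal F_n(x)$ for the proportion of the eigenvalues of
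$\mathbf W=\frac1p\bX\bX^*$ that do not exceed $x$, and $G_y(x)$ for the
Marchenko--Pastur distribution function, whose density is
$(2\pi yx)^{-1}\sqrt{(4y-(x-1-y)^2)_+}$. We are interested in
\[
 \Delta_n^*=\sup_x|\mathcal F_n(x)-G_y(x)| .
\]

G\"otze and Tikhomirov obtained $\Delta_n^*=O_P(n^{-1/2})$ in \cite{GT04}. In
\cite{GT} they reached $n^{-1}$ times a power of $\log n$, under the condition that
for some $\varkappa>0$ and all $j,k$
\begin{equation}\label{tails}
 \Pr\{|X_{jk}|>t\}\le\varkappa^{-1}\exp\{-t^{\varkappa}\},\qquad t\ge1 .
\end{equation}
Related local laws are due to Pillai and Yin \cite{PY}, Cacciapuoti, Maltsev and
Schlein \cite{CMS}, and Bloemendal et al.\ \cite{BEKYY}. For square matrices whose
entries have four moments and are of size $O(n^{1/4})$, Kafetzopoulos and Maltsev
\cite{KM} bounded $|\mathcal F_n(x)-G_1(x)|$ at a fixed point $x$ by
$O_P(n^{-1}\log n)$. Fan, Ma, Paquette and Wang \cite{FMPW} and Ma and Misiakiewicz
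\cite{MM} allow dependence within the columns. The usual route to the precision
$n^{-1}$ starts from large deviation bounds for quadratic forms. It continues with
the stability of the self-consistent equation and a bootstrap in the spectral
parameter, and it ends with a high moment estimate for an average of error terms,
known as fluctuation averaging.

None of these steps is needed. We give a direct proof of the following bound.

\begin{thm}\label{main}
Assume \eqref{moments} and $\E|X_{jk}|^4\le m_4$ for all $j,k$. There is a constant
$C$, depending on $m_4$ only, such that for all $t\ge0$
\begin{equation}\label{mainbound}
 \Pr\Big\{\Delta_n^*>\frac{C(\log n+t)}n\Big\}\le e^{-t}.
\end{equation}
\end{thm}

For $\alpha>0$ and $n\ge3$ put $l_{n,\alpha}=\log n\,(\log\log n)^{\alpha}$ and
$\beta_n=l_{n,\alpha}^{1+1/\varkappa}$. The choice $t=l_{n,\alpha}$ gives the main
theorem of \cite{GT}, with constants that do not depend on $y$.

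\begin{cor}[{\cite[Theorem 1.1]{GT}}]\label{gt}
Assume \eqref{moments} and \eqref{tails}. For every $\alpha>0$ there is a constant
$C_1$, depending on $\varkappa$ and $\alpha$ only, such that
\begin{equation}\label{gtbound}
 \Pr\{\Delta_n^*>n^{-1}\beta_n^4\}\le C_1\exp\{-l_{n,\alpha}\}.
\end{equation}
\end{cor}

\begin{rem}
The case $n>p$ reduces to ours on replacing $\bX$ by $\bX^*$. The order
$n^{-1}\log n$ is that of the sharp rigidity theorems for Wigner matrices \cite{BLZ}
and for the Laguerre unitary ensemble \cite{LY}; we prove no lower bound here.
\end{rem}

We use only that the columns of $\bX$ are independent and that each column $\bx$
satisfies, for every non-random complex $n\times n$ matrix $\bM$,
\begin{equation}\label{quad}
 \E\,\bx^*\bM\bx=\Tr\bM,\qquad \E|\bx^*\bM\bx-\Tr\bM|^2\le K\|\bM\|_2^2 .
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Under the conditions of Theorem
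\ref{main} one may take $K=3m_4$; see Subsection \ref{appquad}.

Theorem \ref{main} follows from an estimate at a single point $z=u+iv$ of the upper
half-plane $\C_+$. For a finite measure $\mu$ with compact support in $\R$ put
\[
 g_\mu(z)=\int\frac{d\mu(x)}{x-z},\qquad f_\mu(z)=\int\log(z-x)\,d\mu(x),\qquad
 \theta_\mu(z)=\im f_\mu(z),
\]
so that $f_\mu'=-g_\mu$. Logarithms and arguments always take their principal values.
A Hermitian matrix in the subscript stands for the counting measure of its
eigenvalues. Thus $g_{\bH}(z)=\Tr(\bH-z)^{-1}$, and $\theta_{\bH}(z)$ is the phase of
$\det(z-\bH)$. It is convenient not to normalize, and to compare $\bX\bX^*$ with the
measure $\nu$ of mass $n$ given by $\nu((-\infty,x])=nG_y(x/p)$.

\begin{thm}\label{local}
Under the conditions of Theorem \ref{main} there are positive constants $A,B$,
depending on $m_4$ only, with the following property. If $L\ge1$ and
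$z=u+iv\in\C_+$ satisfy $v\im g_\nu(z)\ge AL$, then, with probability at least
$1-n^Be^{-L/2}$,
\begin{equation}\label{localbound}
 v\,|g_{\bX\bX^*}(z)-g_\nu(z)|\le L\qquad\text{and}\qquad
 |\theta_{\bX\bX^*}(z)-\theta_\nu(z)|\le L .
\end{equation}
\end{thm}

To prove Theorem \ref{local} we build $\bX\bX^*$ from the zero matrix by $p$ rank one
updates. Before each update we shift the spectral parameter by a fixed complex number,
chosen to cancel the mean effect of the update on the trace of the resolvent. The two
errors in \eqref{localbound} start at zero. Their fluctuations in one step are
bounded by an absolute constant, however large the new column is, and their
conditional variances and outward drifts add up to $O(\log n)$ plus a small multiple
of $L$. This is why second moments in \eqref{quad} are enough for an exponential
bound. We need no truncation, no individual entries of the resolvent and no
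information on $G_y$ near its edges. The only result quoted without proof is the
quadratic equation for the Stieltjes transform of $G_y$.

The ingredients have the following sources. Adding rank one terms one by one and
solving the limiting transport equation along characteristics is the original method
of Marchenko and Pastur \cite{MP} on the global scale. Rank one updates with a moving
real spectral parameter form the barrier method of Batson, Spielman and Srivastava
\cite{BSS}, applied to extreme sample eigenvalues in \cite{SV,CT}. On local scales,
characteristics were combined with Brownian dynamics and a stopping time by Huang and
Landon \cite{HL} and by von Soosten and Warzel \cite{vSW}; see \cite{CL} for their use
with the logarithm of a determinant. The paper \cite{vSW} is a short proof of the weak
local semicircle law in the bulk, for entries with a regular density. Closest in
spirit to our argument is the Bernoulli flow of Henheik and Knowles \cite{HK} for
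Erd\H os--R\'enyi graphs, which also reaches the target matrix by jumps, with no
Gaussian component to remove afterwards. Proposition \ref{smoothing} is a form of
Pleijel's inequality \cite{Pl}. The variance bound in Lemma \ref{key} uses a device
familiar from work on linear statistics, see Shcherbina \cite{Sh}, and Lemma
\ref{mart} follows the method of Pinelis \cite{Pi}. Our contribution is to observe
that the column by column recursion, run for the trace and the phase together, remains
accurate down to windows containing $O(\log n)$ eigenvalues.

\tableofcontents

\section{Kolmogorov distance and the phase of the characteristic polynomial}

As $v\downarrow0$, the phase $\theta_\mu(u+iv)$ tends to $\pi\mu((u,\infty))$ if $u$
is not an atom. At a positive height the error is controlled by the Stieltjes
transform at the same point.

\begin{prop}\label{smoothing}
Let $\mu$ and $\nu$ be finite measures with compact support and equal mass. For every
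$z=u+iv\in\C_+$,
\[
 |(\mu-\nu)((-\infty,u])|\le|\theta_\mu(z)-\theta_\nu(z)|+2v|g_\mu(z)-g_\nu(z)|
 +2v\im g_\nu(z).
\]
\end{prop}

\begin{proof}
For $x\in\R$ let $\varphi=\arg(z-x)\in(0,\pi)$. Then
$\frac v{x-z}=-\sin\varphi\cos\varphi+i\sin^2\varphi$, whence
\[
 \varphi+\re\frac v{x-z}=2\int_0^\varphi\sin^2s\,ds=\pi-2\int_\varphi^\pi\sin^2s\,ds .
\]
If $x\le u$, then $\varphi\le\frac\pi2$ and the first integral is at most
$\frac\pi2\sin^2\varphi$. If $x>u$, the same bound holds for the second integral.
Integration with respect to $\mu$ gives
\[
 |\theta_\mu(z)+v\re g_\mu(z)-\pi\mu((u,\infty))|\le\pi v\im g_\mu(z).
\]
Combine this with the same inequality for $\nu$, and use
$\im g_\mu\le\im g_\nu+|g_\mu-g_\nu|$.
\end{proof}

\section{Adding one column: the Key Lemma}\label{seckey}

Let $\bH$ be a non-random Hermitian matrix, let $z=u+iv\in\C_+$, and let the random
vector $\bx$ satisfy \eqref{quad}. Put $\bR=(\bH-z)^{-1}$ and
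\[
 h=\Tr\bR,\qquad h'=\Tr\bR^2,\qquad Q=\bx^*\bR\bx,\qquad Q'=\bx^*\bR^2\bx .
\]
By the spectral theorem,
\begin{equation}\label{ward}
 |h'|\le\|\bR\|_2^2=\frac{\im h}v,\qquad |Q'|\le\|\bR\bx\|^2=\frac{\im Q}v,\qquad
 \|\bR^2\|_2\le\frac{\|\bR\|_2}v .
\end{equation}

\begin{lem}\label{key}
We have
\begin{equation}\label{phasejump}
 \theta_{\bH+\bx\bx^*}(z)-\theta_{\bH}(z)=\arg(1+Q)\in[0,\pi).
\end{equation}
Moreover, with $T=g_{\bH}(z)-g_{\bH+\bx\bx^*}(z)$ and
$\sigma^2=\frac{K\im h}{v|1+h|^2}$,
\begin{equation}\label{tracejump}
 |T|\le\frac1v,\qquad \E\Big|T-\frac{h'}{1+h}\Big|^2\le\frac{4\sigma^2}{v^2},\qquad
 \Big|\E T-\frac{h'}{1+h}\Big|\le\frac{2\sigma^2}v .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ward}, $1+Q\in\C_+$ unless $\bx=0$, in which case $Q=0$. Since
$\det(z-\bH-\bx\bx^*)=(1+Q)\det(z-\bH)$, we have
\[
 f_{\bH+\bx\bx^*}(z)-f_{\bH}(z)=\log(1+Q):
\]
both sides are analytic in $\C_+$, have the same exponential, and vanish at $i\infty$.
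Taking imaginary parts gives \eqref{phasejump}. Differentiating gives $T=Q'/(1+Q)$,
and so $|T|\le1/v$ by \eqref{ward}.

Let $U=T-h'/(1+h)$. The relation $(1+Q)T=Q'$ can be written as
\begin{equation}\label{identity}
 U=\frac{Q'-h'}{1+h}-T\,\frac{Q-h}{1+h}.
\end{equation}
By \eqref{quad} and \eqref{ward}, the two fractions have mean zero, and their $L^2$
norms are at most $\sigma/v$ and $\sigma$ respectively. Hence
$(\E|U|^2)^{1/2}\le2\sigma/v$. Finally, $T-U$ is not random, so \eqref{identity} gives
$\E U=-\E\big[U\frac{Q-h}{1+h}\big]$. The Cauchy--Schwarz inequality yields
$|\E U|\le2\sigma^2/v$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{gt}}

Here we use Theorem \ref{local}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=2t+2(B+1)\log n\ge1$. It is enough to show that $n\Delta_n^*\le(2A+4)L$ with
probability at least $1-e^{-t}$. Since $\Delta_n^*\le1$, we may assume $AL<n$.

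Let $\mu$ be the counting measure of the eigenvalues of $\bX\bX^*$. For
$j=1,\dots,n-1$ choose $u_j$ with $\nu((-\infty,u_j])=j$. As $\nu$ has no atoms, the
function
\[
 v\longmapsto v\im g_\nu(u_j+iv)=\int\frac{v^2}{(x-u_j)^2+v^2}\,d\nu(x)
\]
increases continuously from $0$ to $n$ on $(0,\infty)$. We apply Theorem \ref{local}
at the point above $u_j$ where this function equals $AL$. With probability at least
$1-n^{B+1}e^{-L/2}=1-e^{-t}$, the bounds \eqref{localbound} hold at all these $n-1$
points. Proposition \ref{smoothing} then gives
\[
 |\mu((-\infty,u_j])-j|\le(2A+3)L,\qquad j=1,\dots,n-1 .
\]
The distribution functions of $\mu$ and $\nu$ are monotone with values in $[0,n]$.
Therefore $n\Delta_n^*\le(2A+3)L+1\le(2A+4)L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gt}]
By \eqref{tails}, Theorem \ref{main} applies with
$m_4=1+\frac4\varkappa\int_1^\infty t^3e^{-t^\varkappa}dt$. Let $C$ be the
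corresponding constant, and choose $n_0\ge16$ with $\log^3n_0\ge2C$. For $n\ge n_0$ we
have $l_{n,\alpha}\ge\log n\ge1$, and hence
\[
 C(\log n+l_{n,\alpha})\le2Cl_{n,\alpha}\le l_{n,\alpha}^4\le\beta_n^4 .
\]
So \eqref{mainbound} with $t=l_{n,\alpha}$ gives \eqref{gtbound} for any $C_1\ge1$. The
remaining values of $n$ are covered by taking
$C_1=\max_{3\le n\le n_0}\exp\{l_{n,\alpha}\}$.
\end{proof}

\section{Proof of Theorem \ref{local}}

We assume $A\ge18$ and fix $A$ at the end. In this section $C$ and the constants
implied by $O(\cdot)$ depend on $K$ only; in particular they do not depend on $A$. Put
\[
 w=g_\nu(z),\qquad b=\im w,\qquad a=\frac1{1+w},\qquad
 \delta=-\im a=\im(aw)=|a|^2b .
\]
The hypothesis reads $bv\ge AL$. Together with $|1+w|\ge b$ it gives
\begin{equation}\label{small}
 \delta\le|a|\le\frac1b\le\frac v{18L}.
\end{equation}
By Lemma \ref{mp} in the Appendix,
\begin{equation}\label{mpeq}
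 z=-\frac nw+pa,\qquad
 \theta_\nu(z)=n\arg\Big(-\frac1w\Big)+p\big(\arg(1+w)-\delta\big).
\end{equation}

Let $\bx_1,\dots,\bx_p$ be the columns of $\bX$. For $0\le k\le p$ let $\E_k$ denote
conditional expectation given $\bx_1,\dots,\bx_k$, and let $g_k,f_k,\theta_k$ be the
functions attached to $\bH_k=\sum_{l=1}^k\bx_l\bx_l^*$. Guided by \eqref{mpeq}, we
define
\[
 z_k=-\frac nw+ka,\qquad v_k=\im z_k=v+(p-k)\delta,
\]
\[
 Y_k=v_k\big(g_k(z_k)-w\big),\qquad
 Z_k=\theta_k(z_k)-n\arg\Big(-\frac1w\Big)-k\big(\arg(1+w)-\delta\big).
\]
We regard $V_k=(Y_k,Z_k)$ as a bounded random vector in $\C\times\R=\R^3$. Since
$\bH_0=0$, we have $V_0=0$. By \eqref{mpeq}, the inequality $|V_p|\le L$ implies
\eqref{localbound}. Put
\[
 \rho_k=\frac\delta{v_k}+\frac{L^2\delta}{bv_k^2}.
\]

\begin{prop}\label{step}
Let $1\le k\le p$. On the event $\{|V_{k-1}|\le L\}$,
\[
 |V_k-\E_{k-1}V_k|\le4,\qquad \E_{k-1}|V_k-\E_{k-1}V_k|^2\le C\rho_k,
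\]
\[
 |\E_{k-1}V_k|\le|V_{k-1}|+C\rho_k .
\]
\end{prop}

\begin{proof}
We condition on $\bx_1,\dots,\bx_{k-1}$ and use the notation of Section \ref{seckey}
for the matrix $\bH_{k-1}$, the point $z_k$ and the vector $\bx_k$. Thus
$h=g_{k-1}(z_k)$ and $h'=g_{k-1}'(z_k)$. Let $D=g_{k-1}(z_{k-1})-w$. By assumption and
\eqref{small}, $|D|\le L/v_{k-1}\le b$.

\medskip\noindent{\it The shift from $z_{k-1}$ to $z_k$.}
Let $\lambda_j$ be the eigenvalues of $\bH_{k-1}$ and let $\zeta$ lie on the segment
$[z_{k-1},z_k]$. By \eqref{small} we have
$|\lambda_j-\zeta|\ge\frac12|\lambda_j-z_{k-1}|$, so
\[
 \sum_{j=1}^n\frac1{|\lambda_j-\zeta|^2}\le\frac{4\im g_{k-1}(z_{k-1})}{v_{k-1}}
 \le\frac{8b}{v_k}.
\]
As $\im\zeta\ge v_k$, it follows that $|g_{k-1}'|\le8b/v_k$ and
$|g_{k-1}''|\le16b/v_k^2$ on the segment. Recall that $|a|b\le1$ and $|a|^2b=\delta$.
Taylor's formula at $z_k$, for $g_{k-1}$ and for $f_{k-1}$, now gives
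\begin{gather}
 |h-w-D|\le\frac8{v_k},\qquad |h-w-D-ah'|\le\frac{8\delta}{v_k^2},\label{taylorg}\\
 |\theta_{k-1}(z_k)-\theta_{k-1}(z_{k-1})+\im(ah)|\le\frac{4\delta}{v_k}.\label{taylorf}
\end{gather}
Put $\varepsilon=9L/(bv_k)$, so that $\varepsilon\le\frac12$ and
$\varepsilon^2b\delta\le81\rho_k$. The first bound in \eqref{taylorg} and the equality
$a(1+h)=1+a(h-w)$ imply
\begin{equation}\label{close}
 |h-w|\le\varepsilon b,\qquad \im h\le(1+\varepsilon)b,\qquad
 |a(1+h)|\ge1-\varepsilon .
\end{equation}
In particular $\sigma^2\le6K\delta/v_k\le6K\rho_k$.

\medskip\noindent{\it The trace.}
We have $Y_k=v_k(h-w-T)$. By \eqref{tracejump}, $|Y_k-\E_{k-1}Y_k|\le2$ and the
conditional variance of $Y_k$ is at most $4\sigma^2\le C\rho_k$. By the last bound in
\eqref{tracejump} and the second one in \eqref{taylorg},
\begin{align*}
 \E_{k-1}Y_k&=v_k\Big(D+ah'-\frac{h'}{1+h}\Big)+O(\rho_k)\\
 &=v_kD+\frac{a\,v_kh'}{1+h}\,(h-w)+O(\rho_k).
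\end{align*}
Since $v_k|h'|\le\im h$, the bounds \eqref{close} and \eqref{taylorg} show that the
modulus of the middle term is at most
\[
 \frac{1+\varepsilon}{1-\varepsilon}\,\delta|h-w|
 \le\delta|h-w|+4\varepsilon^2b\delta\le\delta|D|+C\rho_k .
\]
The term $\delta|D|$ is exactly compensated by the loss of height, because
$v_k+\delta=v_{k-1}$. Hence
\[
 |\E_{k-1}Y_k|\le v_{k-1}|D|+C\rho_k=|Y_{k-1}|+C\rho_k .
\]

\medskip\noindent{\it The phase.}
Let $\xi=a(Q-w)$. By \eqref{quad}, \eqref{ward} and \eqref{close},
\[
 \E_{k-1}\xi=a(h-w),\qquad
 \E_{k-1}|\xi|^2\le|a|^2\Big(\frac{2Kb}{v_k}+\varepsilon^2b^2\Big)\le C\rho_k .
\]
The angle $\varphi=\arg(1+Q)-\arg(1+w)$ lies in a fixed interval of length $\pi$
inside $(-\pi,\pi)$. It is therefore the principal argument of $(1+Q)/(1+w)=1+\xi$.
We have
\[
 |\varphi|\le C|\xi|,\qquad |\varphi-\im\xi|\le C|\xi|^2 .
\]
This follows from the series for $\log(1+\xi)$ if $|\xi|\le\frac12$, and from
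$|\varphi|\le\pi$ otherwise. By \eqref{phasejump}, \eqref{taylorf} and
$\delta=\im(aw)$,
\[
 Z_k-Z_{k-1}=\varphi-\im\E_{k-1}\xi+r,\qquad |r|\le4\rho_k,
\]
where $r$ does not depend on $\bx_k$. Hence $|Z_k-\E_{k-1}Z_k|\le\pi$, the conditional
variance of $Z_k$ is at most $\E_{k-1}\varphi^2\le C\rho_k$, and
$|\E_{k-1}Z_k|\le|Z_{k-1}|+C\rho_k$.

\medskip
The bounds for $Y_k$ and $Z_k$ together prove the proposition, since
$2^2+\pi^2<4^2$.
\end{proof}

It remains to sum over $k$. By \eqref{small} we have $v_{k-1}\le2v_k$ and
$v_0=nb/|w|^2\le n/b\le nv$. Therefore
\[
 \sum_{k=1}^p\rho_k\le\int_v^{v_0}\Big(\frac2s+\frac{4L^2}{bs^2}\Big)ds
 \le2\log n+\frac{4L^2}{bv}\le2\log n+\frac{4L}A .
\]
Proposition \ref{step} and Lemma \ref{mart} in the Appendix give, with a constant $C_0$
depending on $K$ only,
\[
 \Pr\{|V_p|>L\}\le\exp\Big\{1-L+C_0\Big(2\log n+\frac{4L}A\Big)\Big\}.
\]
For $A=\max\{18,8C_0\}$ and $B=2C_0+2$ the right-hand side is at most $n^Be^{-L/2}$,
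as required. \qed

\section{Appendix}

\subsection{The variance of a quadratic form}\label{appquad}

We check \eqref{quad} for a column $\bx=(X_1,\dots,X_n)^T$ of $\bX$. Write
\[
 \bx^*\bM\bx-\Tr\bM=\sum_j(|X_j|^2-1)M_{jj}+\sum_{j<l}\overline X_jX_lM_{jl}
 +\sum_{j>l}\overline X_jX_lM_{jl}.
\]
By independence and \eqref{moments}, the terms within each sum are centered and
pairwise orthogonal. The term containing $M_{jl}$ has second moment at most
$m_4|M_{jl}|^2$, since $m_4\ge1$. This gives \eqref{quad} with $K=3m_4$.

\subsection{Two identities for the Marchenko--Pastur distribution}

\begin{lem}\label{mp}
For $z\in\C_+$ and $w=g_\nu(z)$ we have $z=-\frac nw+\frac p{1+w}$ and
$\theta_\nu(z)=\im F(z)$, where
\[
 F(z)=n\log\Big(-\frac1w\Big)+p\log(1+w)+\frac p{1+w}.
\]
\end{lem}

\begin{proof}
The Stieltjes transform $s=s(\zeta)$ of $G_y$ satisfies
$y\zeta s^2+(\zeta+y-1)s+1=0$, see \cite{MP} or \cite[Section 3.3]{BS}. Equivalently,
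$\zeta=-\frac1s+\frac1{1+ys}$. Since $w=ys(z/p)$, this is the first identity.
Differentiating it gives $w'\big(\frac n{w^2}-\frac p{(1+w)^2}\big)=1$. The function
$F$ is analytic in $\C_+$, because $-1/w$ and $1+w$ lie in $\C_+$, and
\[
 F'=w'\Big(-\frac nw+\frac{pw}{(1+w)^2}\Big)=-w=f_\nu' .
\]
So $\im F-\theta_\nu$ is constant. As $z=iv\to i\infty$ we have $zw\to-n$, and both
$\im F$ and $\theta_\nu$ tend to $n\pi/2$. The constant is therefore zero.
\end{proof}

\subsection{An exponential inequality}

\begin{lem}\label{mart}
Let $V_0=0,V_1,\dots,V_p$ be bounded random vectors in $\R^d$, adapted to a filtration
with conditional expectations $\E_k$. Let $L,r_1,\dots,r_p$ be positive numbers.
Suppose that, for each $k$, on the event $\{|V_{k-1}|\le L\}$,
\[
 |V_k-\E_{k-1}V_k|\le4,\quad \E_{k-1}|V_k-\E_{k-1}V_k|^2\le r_k,\quad
 |\E_{k-1}V_k|\le|V_{k-1}|+r_k .
\]
Then $\Pr\{\max_k|V_k|>L\}\le\exp\{1-L+56\sum_{k=1}^pr_k\}$.
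\end{lem}

\begin{proof}
Let $\Psi(x)=\exp\sqrt{1+|x|^2}$. The gradient and the Hessian of $\sqrt{1+|x|^2}$ have
norm at most $1$. Hence the Hessian of $\Psi$ has norm at most $2\Psi$. Also
$\Psi(x')\le e^r\Psi(x)$ whenever $r\ge0$ and $|x'|\le|x|+r$. By Taylor's formula,
\[
 \Psi(x+\eta)\le\Psi(x)+\langle\nabla\Psi(x),\eta\rangle+e^4\Psi(x)|\eta|^2,
 \qquad|\eta|\le4 .
\]
Take $x=\E_{k-1}V_k$ and $\eta=V_k-x$. Since $1+e^4<56$, on the event
$\{|V_{k-1}|\le L\}$ we get
\[
 \E_{k-1}\Psi(V_k)\le(1+e^4r_k)\Psi(\E_{k-1}V_k)\le e^{56r_k}\Psi(V_{k-1}).
\]
Let $\tau$ be the first $k$ with $|V_k|>L$, and let $\tau=p$ if there is none. Then
$\E\Psi(V_{k\wedge\tau})\le e^{56r_k}\E\Psi(V_{(k-1)\wedge\tau})$ for every $k$, so
$\E\Psi(V_\tau)\le\exp\{1+56\sum_kr_k\}$. If $\max_k|V_k|>L$, then
$\Psi(V_\tau)>e^L$, and Markov's inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Z. D. Bai and J. W. Silverstein, {\it Spectral Analysis of Large
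Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan
sparsifiers, {\it SIAM J. Comput.} {\bf 41} (2012).

\bibitem{BEKYY} A. Bloemendal, L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin, Isotropic
local laws for sample covariance and generalized Wigner matrices, {\it Electron. J.
Probab.} {\bf 19} (2014), arXiv:1308.5729.

\bibitem{BLZ} P. Bourgade, P. Lopatto and O. Zeitouni, Optimal rigidity and maximum of
the characteristic polynomial of Wigner matrices, arXiv:2312.13335.

\bibitem{CMS} C. Cacciapuoti, A. Maltsev and B. Schlein, Local Marchenko--Pastur law at
the hard edge of sample covariance matrices, {\it J. Math. Phys.} {\bf 54} (2013),
arXiv:1206.1730.

\bibitem{CT} D. Chafa\"\i\ and K. Tikhomirov, On the convergence of the extremal
eigenvalues of empirical covariance matrices with dependence, arXiv:1509.02231.

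\bibitem{CL} G. Cipolloni and B. Landon, Maximum of the characteristic polynomial for
i.i.d.\ matrices, arXiv preprint, 2024.

\bibitem{FMPW} Z. Fan, R. Ma, E. Paquette and Z. Wang, Anisotropic local law for
non-separable sample covariance matrices, arXiv:2602.17960.

\bibitem{GT04} F. G\"otze and A. Tikhomirov, Rate of convergence in probability to the
Marchenko--Pastur law, {\it Bernoulli} {\bf 10} (2004).

\bibitem{GT} F. G\"otze and A. Tikhomirov, On the rate of convergence to the
Marchenko--Pastur distribution, arXiv:1110.1284.

\bibitem{HK} J. Henheik and A. Knowles, Bernoulli flow for Erd\H os--R\'enyi graphs,
arXiv:2609.15566.

\bibitem{HL} J. Huang and B. Landon, Rigidity and a mesoscopic central limit theorem
for Dyson Brownian motion for general $\beta$ and potentials, {\it Probab. Theory
Related Fields} {\bf 175} (2019).

\bibitem{KM} A. Kafetzopoulos and A. Maltsev, Local Marchenko--Pastur law at the hard
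edge of the sample covariance ensemble, arXiv:2206.01971.

\bibitem{LY} C. Lu and X. Yue, On the eigenvalue rigidity of the Laguerre unitary
ensemble, arXiv:2607.11547.

\bibitem{MM} R. Ma and T. Misiakiewicz, The anisotropic local law for sample covariance
matrices under quadratic-form concentration, arXiv:2609.09440.

\bibitem{MP} V. A. Marchenko and L. A. Pastur, Distribution of eigenvalues for some
sets of random matrices, {\it Math. USSR-Sb.} {\bf 1} (1967).

\bibitem{PY} N. S. Pillai and J. Yin, Universality of covariance matrices, {\it Ann.
Appl. Probab.} {\bf 24} (2014).

\bibitem{Pi} I. Pinelis, Optimum bounds for the distributions of martingales in Banach
spaces, {\it Ann. Probab.} {\bf 22} (1994).

\bibitem{Pl} \AA. Pleijel, On a theorem by P. Malliavin, {\it Israel J. Math.} {\bf 1}
(1963).

\bibitem{Sh} M. Shcherbina, Central limit theorem for linear eigenvalue statistics of
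the Wigner and sample covariance random matrices, {\it J. Math. Phys. Anal. Geom.}
{\bf 7} (2011).

\bibitem{vSW} P. von Soosten and S. Warzel, Random characteristics for Wigner matrices,
{\it Electron. Commun. Probab.} {\bf 24} (2019), arXiv:1906.10677.

\bibitem{SV} N. Srivastava and R. Vershynin, Covariance estimation for distributions
with $2+\varepsilon$ moments, {\it Ann. Probab.} {\bf 41} (2013), arXiv:1106.2775.

\end{thebibliography}

\end{document}
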